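\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cyc}{cyc}
\newcommand{\F}{\mathbb{F}}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{On the minimal degree of a quotient of a permutation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quotient of a permutation group of degree $n$ may have no faithful permutation representation of degree less than $2^{n/4}$, as Neumann observed. Holt and Walton showed that it always has one of degree at most $4.5^{n}$.

We prove that degree $2^{n/3+o(n)}$ suffices, for every group and every quotient. We also show that exponential growth cannot occur if the quotient has trivial Frattini subgroup. The largest minimal degree of such a quotient is $n^{\Theta(\log n)}$.
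\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, write $\mu(G)$ for the smallest number of points on which $G$ can act faithfully. This invariant can increase on passing to a quotient. Following Easdown and Praeger \cite{EP}, a group is called \emph{exceptional} when this happens. Britnell, Saunders and Skyner \cite{BSS} classified the exceptional groups of order $p^5$, and found that they are far from rare. The question considered here is how large the increase can be.

Let $f(n)$ be the greatest value of $\mu(G/N)$, where $G\le\Sym(n)$ and $N\trianglelefteq G$. An example of Neumann \cite{Neumann} shows that $f(n)>2^{n/4}$ for $n\ge4$. The best general upper bound in the literature, as far as we know, is that of Holt and Walton \cite{HW}, namely $f(n)\le c^{n-1}$ for a constant $c<4.5$. Thus $n^{-1}\log_2 f(n)$ has been known only to lie between $0.25$ and $2.17$. Our main result shows that Neumann's example is close to the worst possible.

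\begin{Theorem}\label{T:general}
There is an absolute constant $C$ such that, whenever $G\le \Sym(n)$ with $n\ge2$ and $N\trianglelefteq G$,
\[
\mu(G/N)\le n^{C\log n}\,2^{n/3}.
\]
Consequently $2^{n/4}< f(n)\le 2^{n/3+o(n)}$ for $n\ge4$.
\end{Theorem}

The optimal asymptotic base in the theorem of Holt and Walton therefore lies between $2^{1/4}=1.189\ldots$ and $2^{1/3}=1.259\ldots$. We have not determined it exactly.

Kov\'acs and Praeger \cite{KP} proved that the degree does not grow at all if the quotient has no non-trivial abelian normal subgroup. Our second result shows that there is an intermediate range of behaviour between this and exponential growth.

\begin{Theorem}\label{T:frattini}
There is an absolute constant $C$ with the following property. Let $Q$ be a quotient of a subgroup of $\Sym(n)$, where $n\ge2$. Suppose that $Q$ has abelian Sylow $p$-subgroups for every prime $p$ dividing $|\Phi(Q)|$. Then
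\[
\mu(Q)\le n^{C\log n}.
\]
This holds in particular if $\Phi(Q)=1$. The bound is best possible apart from the value of $C$: there are such quotients with $\Phi(Q)=1$ and $\mu(Q)\ge n^{(1/4-o(1))\log n}$.
\end{Theorem}

\subsection{Notation}

All groups are finite, except for multiplicative and additive groups of fields, and logarithms are to base $2$. A \emph{section} of a group is a quotient of a subgroup. The Frattini subgroup of $Q$ is $\Phi(Q)$, and the dual of a module $V$ is $V^*$. We write $G_u$ for the stabilizer of $u$ in $G$, and $G^\Delta$ for the group induced by $G$ on an invariant set $\Delta$. The constant
\[
\kappa=\frac{\log e}{e}=0.5307\ldots
\]
appears throughout. We shall use the estimates $\kappa<8/15$ and $2^\kappa=e^{1/e}<1.445$.

\subsection{Background}

Several kinds of quotient are known to be well behaved. The inequality $\mu(G/N)\le\mu(G)$ holds when $N$ is $O_p(G)$ or the soluble radical \cite{EP}, when $N$ is the Fitting subgroup \cite{Cossey}, and when $N$ has no abelian composition factors \cite{Holt}. We shall need the result mentioned above.

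\begin{theorem}[Kov\'acs and Praeger \cite{KP}]\label{thm:KP}
If $G/N$ has no non-trivial abelian normal subgroup, then $\mu(G/N)\le\mu(G)$.
\end{theorem}

The next observation allows us to treat minimal normal subgroups one at a time.

\begin{lemma}\label{lem:cores}
Let $Q\ne1$. Suppose that for each minimal normal subgroup $V$ of $Q$ there is a subgroup of index at most $D$ which does not contain $V$. Then $\mu(Q)\le D\log|Q|$.
\end{lemma}
\begin{proof}
We choose subgroups in turn. If the cores of those chosen so far have non-trivial intersection, take a minimal normal subgroup $V$ in this intersection, and choose a subgroup of index at most $D$ not containing $V$. The order of the intersection is at least halved. After at most $\log|Q|$ steps, the action on the union of the coset spaces is faithful.
\end{proof}

The main work is to find such a subgroup when $V$ is abelian. We shall construct it from stabilizers of vectors of least weight in a coset of a code, and so we need to know that there are few such vectors. The key inequality, Lemma \ref{lem:kraft}, was suggested by the entropy method of Chao and Yu \cite{CY} for hypergraphs without ``tents''. The use of superadditivity comes from their work, and for unweighted binary codes the inequality can be deduced from their theorem. We give a direct proof of the weighted form that we need. It exposes the coordinates in a random order, as in Radhakrishnan's proof of Br\'egman's theorem \cite{Rad}.

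\subsection{Organisation of the paper}

In Section \ref{s:prelim} we show that a permutation group has a short orbit on the dual of any chief factor lying in a normal $p$-subgroup. This is the only place where we appeal to the classification of finite simple groups. Section \ref{s:leaders} contains the counting arguments. In Section \ref{s:extension} we use them to extend invariant homomorphisms from a normal $p$-subgroup to a subgroup of index at most $2^{n/3}$. In Section \ref{s:degree} we combine these results, and give the examples for the lower bounds.

\section{Preliminaries}\label{s:prelim}

\subsection{Simple sections}

\begin{lemma}\label{lem:simple}
Let $S$ be a non-abelian simple section of $\Sym(n)$. Then $S$ has a non-identity element with at most $n^{c_0}$ images under $\Aut(S)$, where $c_0$ is an absolute constant.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:KP} we have $\mu(S)\le n$. We may ignore finitely many groups $S$. If $S$ is alternating, we take a $3$-cycle.

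Suppose that $S$ is of Lie type, of untwisted rank $\ell$ over $\F_r$. The lower bounds of Landazuri and Seitz \cite{LS} for the degrees of representations give $n\ge r^{\varepsilon\ell}$, for an absolute constant $\varepsilon>0$ (see also \cite[Sections 5.2 and 5.3]{KL}). If $\ell\le8$ then $|S|\le n^{O(1)}$, and any non-identity element will do.

Otherwise $S$ is classical, with natural module of dimension $m\le2\ell+1$ over $\F_r$ or $\F_{r^2}$. A long root element is represented by a matrix $y$ for which $y-1$ has rank at most $2$. Each automorphism of $S$ is induced by a semilinear map, possibly composed with the inverse-transpose map \cite[Chapter 2]{KL}, and so preserves this property. There are at most $r^{8m}\le n^{O(1)}$ such matrices.
\end{proof}

\subsection{Short orbits on chief factors}

\begin{lemma}\label{lem:halving}
Let $T$ be a section of $\Sym(n)$, acting faithfully and irreducibly on a vector space $Y$ over an algebraically closed field. Suppose that $2\le\dim Y\le n^2$. Then some subgroup of $T$ of index at most $n^{c_1}$ leaves invariant a non-zero subspace of dimension at most $\frac12\dim Y$. Here $c_1$ is an absolute constant.
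\end{lemma}
\begin{proof}
Let $m=\dim Y$. The centre $Z$ of $T$ consists of scalars, and $Z\ne T$. Let $R/Z$ be a minimal normal subgroup of $T/Z$.

If $R$ is abelian, then by Clifford's theorem $Y$ is the direct sum of $j$ weight spaces for $R$, which are permuted transitively by $T$. Since $R$ is not scalar, $2\le j\le m$. The stabilizer of a weight space has the required properties.

Suppose that $R$ is non-abelian, so that $Z(R)=Z$. We claim that some $x\in R\setminus Z$ has at most $n^{O(1)}$ conjugates in $T$ modulo $Z$. If $R/Z$ is abelian, then each element of $R$ is an eigenvector for the conjugation action of $R$ on $\End(Y)$. Elements in different cosets of $Z$ afford different characters, so $|R:Z|\le m^2$, and any $x$ will do. If $R/Z\cong S^j$ with $S$ non-abelian simple, then $j\le\log n!\le n^2$. In this case we choose $xZ$ in one of the simple factors, using Lemma \ref{lem:simple}.

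If $x$ is conjugate to $xz$ with $z\in Z$, then $\det z=1$, which leaves at most $m$ possibilities for $z$. Hence $|T:C_T(x)|\le n^{O(1)}$. Let $\zeta$ be an eigenvalue of $x$. The kernel and image of $x-\zeta$ are non-zero and invariant under $C_T(x)$, and their dimensions sum to $m$. One of them has dimension at most $m/2$.
\end{proof}

\begin{proposition}\label{prop:orbit}
Let $G\le\Sym(n)$, let $M$ be a normal $p$-subgroup of $G$, and let $V$ be a chief factor of $G$ lying in $M$. Then there is a non-zero $\lambda\in V^*$ with $|G:G_\lambda|\le n^{c_2\log n}$, where $c_2$ is an absolute constant.
\end{proposition}
\begin{proof}
Let $E$ be the algebra of $n\times n$ matrices over $\F_p$, and regard $G$ as a group of permutation matrices. Under conjugation, $E$ is the permutation module for $G$ on ordered pairs of points. Let $J\subseteq E$ be the image of the augmentation ideal of $\F_pM$. It is nilpotent and $G$-invariant. So the groups $M_i=M\cap(1+J^i)$ form a $G$-invariant series from $M$ to $1$, and the map $x\mapsto x-1$ embeds $M_i/M_{i+1}$ in $J^i/J^{i+1}$ as a $G$-module.

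By the Jordan--H\"older theorem $V$ is a composition factor of $E$. Since $E$ is self-dual, so is $V^*$. It follows that $Y=V^*\otimes\overline{\F}_p$ has dimension at most $n^2$. It also follows that every eigenvalue of an element of $G$ on $Y$ is a root of unity of order at most $n^2$.

Starting with an irreducible submodule of $Y$, apply Lemma \ref{lem:halving} repeatedly to the group induced on the current submodule, and pass to an irreducible submodule each time. After at most $2\log n$ steps we reach a subgroup $H$, of index at most $n^{2c_1\log n}$ in $G$, with an invariant line in $Y$. The group induced by $H$ on this line is cyclic, and has order at most $n^2$ by the remark on eigenvalues. The kernel of this action fixes a non-zero vector of $Y$, and hence a non-zero vector of $V^*$.
\end{proof}

\section{Coset leaders}\label{s:leaders}

Let $q$ be a power of a prime $p$, and let $U=U_1\oplus\dots\oplus U_k$, where each $U_i$ is an abelian $p$-group of order at most $q$. For $u\in U$, let $|u|$ be the size of the support of $u$. For a set $I$ of coordinates, let $U_I=\bigoplus_{i\in I}U_i$, and let $u_I$ be the projection of $u$ to $U_I$.

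Fix positive real numbers $c_1,\dots,c_k$, and define the \emph{weight} $c(u)$ to be the sum of the $c_i$ over the support of $u$. Fix also a subgroup $W\le U$. An element of least weight in its coset of $W$ is called a \emph{leader}.

\subsection{A general inequality}

\begin{lemma}\label{lem:kraft}
For any coset $s_0$ of $W$, we have
\[
\sum_{u}\left(\frac{|u|}{(q-1)k}\right)^{|u|}\le1,
\]
where $u$ runs over the leaders in $s_0$, and $0^0=1$.
\end{lemma}
\begin{proof}
We may suppose that $s_0\ne W$. For any coset $s$, let $T(s)$ be the union of the supports of the leaders in $s$. Fix a leader $u\in s_0$, with support $S$ of size $w$. For $I\subseteq S$ put $T_I=T(u_I+W)$.

Let $I_1,\dots,I_r$ be a partition of $S$, and let $v_j$ be any leader in $u_{I_j}+W$. Then $\sum v_j\in s_0$, and so
\[
c(u)\le c\Big(\sum_j v_j\Big)\le\sum_j c(v_j)\le\sum_j c(u_{I_j})=c(u).
\]
Equality holds throughout. Hence each $u_{I_j}$ is a leader, and the $v_j$ have disjoint supports. As the $v_j$ were arbitrary, the sets $T_{I_j}$ are pairwise disjoint. We see also that $I\subseteq T_I$ and $u_I\notin W$ for every non-empty $I\subseteq S$.

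Let $t_j$ be the mean of $|T_I|$ over the $j$-subsets $I$ of $S$. For any permutation of $S$, the sum of $|T_I|$ over its cycles $I$ is at most $k$. A given $j$-subset is a cycle of a uniformly random permutation with probability $1/\big(j\binom wj\big)$. Taking expectations, we obtain
\begin{equation}\label{eq:superadditive}
\sum_{j=1}^w\frac{t_j}{j}\le k.
\end{equation}

Now consider the following random process, which does not depend on $u$. Start with $s=s_0$. At each step choose $i\in T(s)$ uniformly, choose a non-zero $a\in U_i$ uniformly, and replace $s$ by $s-a$. Stop when $s=W$, or after $k$ steps. Let $E_u$ be the event that the elements chosen are precisely the non-zero coordinates of $u$, in some order.

Given an ordering of $S$, let $S_j$ be the set of its last $j$ members. The probability that the process chooses the coordinates of $u$ in this order is at least $\prod_{j=1}^w\big((q-1)|T_{S_j}|\big)^{-1}$. For a random ordering, $|T_{S_j}|$ has mean $t_j$. The function $1/(x_1\cdots x_w)$ is convex for positive $x_j$. So by summing over the $w!$ orderings, and then applying the AM--GM inequality to (\ref{eq:superadditive}), we find that
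\[
\Pr(E_u)\ge\frac{w!}{(q-1)^w\,t_1\cdots t_w}=\frac1{(q-1)^w}\prod_{j=1}^w\frac j{t_j}\ge\left(\frac{w}{(q-1)k}\right)^w.
\]
The events $E_u$ for distinct leaders $u$ are disjoint, and the lemma follows.
\end{proof}

\subsection{Counting leaders}

Define
\[
b_q=\begin{cases}\kappa&\text{if $q=2$,}\\ 4/3&\text{if $q=4$,}\\ \log(1+q/p)&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{prop:count}
Each coset of $W$ contains at most $2^{b_qk}$ leaders.
\end{proposition}
\begin{proof}
Let $u$ be a leader with support $S$. For $i\in S$, let $Z_i$ be the projection of $W\cap U_S$ to $U_i$. Then $u_i\notin Z_i$, since otherwise we could cancel $u_i$ without leaving $U_S$ and so reduce the weight. Hence $|Z_i|\le q/p$, and the coset of $u$ contains at most $(q/p)^{|S|}$ leaders with support $S$. Summing over $S$ gives the bound $(1+q/p)^k$. This deals with every $q$ other than $2$ and $4$.

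For fixed $x>0$, the function $w\mapsto(x/w)^w$ increases on $[0,x/e]$, and has maximum value $e^{x/e}$. So for $q=2$, Lemma \ref{lem:kraft} gives the bound $e^{k/e}=2^{\kappa k}$.

Now let $q=4$. Among the leaders in the given coset, choose $u$ with $w=|u|$ as large as possible. If $w\le k/2$, then Lemma \ref{lem:kraft} shows that there are at most $6^{k/2}\le2^{4k/3}$ leaders. So suppose that $w>k/2$. Let $S$ and $Z_i$ be as above, so that $|Z_i|\le2$.

We first count the leaders $v$ in the coset which have a given projection $y$ to the coordinates outside $S$. Any two of them differ by an element of $W\cap U_S$. So the cosets $v_i+Z_i$ for $i\in S$ depend only on $y$, as does the set
\[
S_0=\{i\in S\mid v_i\in Z_i\}.
\]
Since $v$ is non-zero on $S\setminus S_0$ and $|v|\le w$, we have $|S_0|\ge|y|$.

There are at most $2^{w-|S_0|}$ possibilities for $v_{S\setminus S_0}$. Once this is fixed, the possible elements $v_{S_0}$ lie in $Z=\bigoplus_{i\in S_0}Z_i$, and they are leaders in a single coset of $W\cap Z$. By the case $q=2$ there are at most $2^{\kappa|S_0|}$ of them. Hence each $y$ accounts for at most $2^{w+(\kappa-1)|y|}$ leaders.

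Summing over $y$, the total number of leaders is at most
\[
2^w(1+3\cdot2^{\kappa-1})^{k-w}\le(2+3\cdot2^\kappa)^{k/2},
\]
since $w>k/2$ and $1+3\cdot2^{\kappa-1}>2$. Finally, $2+3\cdot2^\kappa<6.335<2^{8/3}$.
\end{proof}

\subsection{Orbits on leaders}

We now take $c_i=1$ for all $i$. Suppose that each $U_i$ has order $q$, and that a group $G$ acts on $U$ by automorphisms which permute the summands $U_i$. Suppose also that $G$ preserves $W$ and a coset $s$ of $W$. Then $G$ permutes the leaders in $s$. The next result shows that a leader with a large stabilizer in a normal subgroup $M$ has few images modulo $M$.

\begin{proposition}\label{prop:burnside}
Let $M\trianglelefteq G$, and let $u$ be a leader in $s$. Let $d_i$ be the length of the orbit of the summand $U_i$ under $M_u$. Then
\[
\log|G:G_uM|\le b_q\sum_{i=1}^k\frac{d_i+1}{2d_i}.
\]
\end{proposition}
\begin{proof}
For $t\in G$, let $\cyc(t)$ be the number of cycles of $t$ on the $k$ summands, including fixed points. The subgroup $U^t$ of vectors fixed by $t$ is a direct sum with one summand for each cycle $I$. This summand has order at most $q$, and each of its non-zero elements has support exactly $I$. Give it the weight $|I|$. The leaders in $s$ fixed by $t$ are then leaders in a single coset of $W\cap U^t$ in $U^t$. By Proposition \ref{prop:count} there are at most $2^{b_q\cyc(t)}$ of them.

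Changing the order of summation now gives
\[
\sum_{v\in u^G}\ \sum_{t\in M_v}2^{-b_q\cyc(t)}\le|M|.
\]
The groups $M_v$ are conjugate in $G$, so the inner sum does not depend on $v$. By convexity it is at least $|M_u|\,2^{-b_qz}$, where $z$ is the mean of $\cyc(t)$ over $M_u$. Since $|u^G|=|G:G_uM|\,|M:M_u|$, it follows that $|G:G_uM|\le2^{b_qz}$.

On an orbit of length $d$, an element with $h$ fixed points has at most $(d+h)/2$ cycles. The mean of $h$ over $M_u$ is $1$. So this orbit contributes at most $(d+1)/2$ to $z$, and the result follows.
\end{proof}

\section{Extensions of invariant homomorphisms}\label{s:extension}

\subsection{First reduction}

By a \emph{triple} $(G,M,\lambda)$ we shall mean a group $G$, a normal $p$-subgroup $M$, and a homomorphism $\lambda:M\to\F_p$ which is invariant under conjugation by $G$. Let $\iota(G,M,\lambda)$ be the least index of a subgroup $L$, with $M\le L\le G$, such that $\lambda$ extends to a homomorphism $L\to\F_p$.

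\begin{lemma}\label{lem:reduction}
Let $(G,M,\lambda)$ be a triple, and let $K\le G$. Let $\nu:K\to\F_p$ and $\pi:K\to\overline K$ be homomorphisms, with $\pi$ surjective, and suppose that $\nu$ agrees with $\lambda$ on $M\cap\ker\pi$. Then $\lambda-\nu$ induces a homomorphism $\overline\lambda$ on $\overline M=\pi(M\cap K)$, and
\[
\iota(G,M,\lambda)\le|G:KM|\ \iota(\overline K,\overline M,\overline\lambda).
\]
\end{lemma}
\begin{proof}
It is clear that $(\overline K,\overline M,\overline\lambda)$ is a triple. Suppose that $\overline\lambda$ extends to a homomorphism $\overline\psi$ on a subgroup $\overline L$ containing $\overline M$, and let $L=\pi^{-1}(\overline L)$. Then $L\cap M=K\cap M$, and the homomorphism $\psi=\nu+\overline\psi\circ\pi$ on $L$ agrees with $\lambda$ on this subgroup. Since $\lambda$ is invariant, the rule $lm\mapsto\psi(l)+\lambda(m)$ defines a homomorphism on $LM$ which extends $\lambda$. Finally, $|KM:LM|=|K:L|=|\overline K:\overline L|$.
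\end{proof}

\subsection{The index of an extension}

For the purposes of induction we need a slightly stronger bound at points where $M$ has short orbits. Define
\[
\gamma(1)=0,\qquad\gamma(2)=\kappa/2,\qquad\gamma(d)=1/3\quad(d\ge3).
\]
This function is non-decreasing.

\begin{lemma}\label{lem:numerical}
Let $q>1$ and $d\ge1$ be powers of the same prime. Then
\[
b_q\,\frac{d+1}{2d}+\gamma(d)\le\frac q3.
\]
\end{lemma}
\begin{proof}
For $q=2$, the left side is $\kappa$ if $d=1$, is $5\kappa/4$ if $d=2$, and is at most $5\kappa/8+1/3$ if $d\ge4$. Each of these is less than $2/3$, because $\kappa<8/15$.

For $q=3$, it is $1$ if $d=1$, and at most $2/3+1/3$ if $d\ge3$. For $q=4$, it is $4/3$ if $d=1$, and at most $1+1/3$ if $d\ge2$.

For $q\ge5$ it is enough to show that $b_q\le(q-1)/3$. We have $b_5=b_7=1$. For $q\ge8$ we have $b_q\le\log(1+q/2)\le(q-1)/3$: the last inequality holds at $q=8$ since $5^3<2^7$, and its right side grows faster than its left.
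\end{proof}

\begin{theorem}\label{thm:extension}
Let $(G,M,\lambda)$ be a triple with $G\le\Sym(\Omega)$ and $|\Omega|=n$. Then
\[
\log\iota(G,M,\lambda)\le\sum_{\omega\in\Omega}\gamma\big(|\omega^M|\big).
\]
In particular, $\iota(G,M,\lambda)\le2^{n/3}$.
\end{theorem}
\begin{proof}
We use induction on $n$. There is nothing to prove if $M=1$.

Suppose first that $\Omega$ is the disjoint union of non-empty $G$-invariant sets $\Delta$ and $\Gamma$. Let $M_1$ be the kernel of the action of $M$ on $\Gamma$. This normal subgroup of $G$ acts faithfully on $\Delta$, so the restriction of $\lambda$ gives a triple $(G^\Delta,M_1^\Delta,\lambda)$. Apply induction to this triple, and take preimages in $G$. We obtain a subgroup $K\ge M_1$, and a homomorphism $\nu:K\to\F_p$ agreeing with $\lambda$ on $M_1$, such that
\[
\log|G:K|\le\sum_{\omega\in\Delta}\gamma\big(|\omega^M|\big).
\]
Let $\pi$ be the action of $K$ on $\Gamma$. Then $M\cap\ker\pi=M_1$. The result follows from Lemma \ref{lem:reduction} and the inductive hypothesis for $K^\Gamma$.

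Now suppose that $G$ is transitive. Let $A$ be a minimal normal subgroup of $G$ contained in $M$. Then $A$ is elementary abelian, and central in $M$. Its orbits $\Delta_1,\dots,\Delta_k$ are blocks for $G$, of some $p$-power size $q>1$. Each group $A_i=A^{\Delta_i}$ is regular on $\Delta_i$. The group $B=A_1\times\dots\times A_k$, regarded as a subgroup of $\Sym(\Omega)$, is normalized by $G$.

Let $X$ be the kernel of the action of $M$ on the blocks. Since $X^{\Delta_i}$ centralizes the regular abelian group $A_i$, it is contained in $A_i$. Hence $X\le B$. Put
\[
U=\Hom(B,\F_p)=\bigoplus_{i=1}^k\Hom(A_i,\F_p),
\]
and let $W$ be the annihilator of $X$ in $U$. The elements of $U$ which agree with $\lambda$ on $X$ form a $G$-invariant coset of $W$. Give each coordinate weight $1$, and choose a leader $u$ in this coset.

The group $B$ acts regularly on the sets which contain exactly one point of each block. So $BG_u=B\rtimes R$, where $R$ is the stabilizer in $BG_u$ of one such set. Since $u$ is invariant under $BG_u$, the rule $br\mapsto u(b)$ defines a homomorphism $BG_u\to\F_p$. Let $\nu$ be its restriction to $G_u$, and let $\pi$ be the action of $G_u$ on the blocks. Then $M\cap\ker\pi=X$, and $\nu$ agrees with $\lambda$ on $X$.

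We may therefore apply Lemma \ref{lem:reduction} with $K=G_u$. The resulting triple has degree $k<n$, and its normal subgroup is $\pi(M_u)$. Let $d_i$ be the length of the orbit of the block $\Delta_i$ under $M_u$, which is a power of $p$. Proposition \ref{prop:burnside} and the inductive hypothesis together give
\begin{equation}\label{eq:step}
\log\iota(G,M,\lambda)\le\sum_{i=1}^k\left(b_q\,\frac{d_i+1}{2d_i}+\gamma(d_i)\right).
\end{equation}

The orbits of $M$ on $\Omega$ all have the same length. If this length is $2$, then they are the blocks $\Delta_i$. In that case $q=2$ and every $d_i=1$, so the right side of (\ref{eq:step}) is $\kappa k=n\gamma(2)$. If the length is at least $3$, then Lemma \ref{lem:numerical} shows that the right side of (\ref{eq:step}) is at most $kq/3=n/3$. In either case we have the required bound.
\end{proof}

\section{The degree of a quotient}\label{s:degree}

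\subsection{Avoiding a minimal normal subgroup}

\begin{proposition}\label{prop:avoid}
Let $Q$ be a section of $\Sym(n)$, and let $V$ be a minimal normal subgroup of $Q$. Then $Q$ has a subgroup not containing $V$, of index at most $n^{1+c_2\log n}\,2^{n/3}$. The factor $2^{n/3}$ may be omitted if any of the following holds.
\begin{enumerate}
\item $V$ is non-abelian.
\item $V\not\le\Phi(Q)$.
\item $V$ is a $p$-group, and the Sylow $p$-subgroups of $Q$ are abelian.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $Q=G/N$ with $G\le\Sym(n)$. If $V$ is non-abelian, then $Q/C_Q(V)$ has no non-trivial abelian normal subgroup. By Theorem \ref{thm:KP} it acts faithfully on at most $n$ points. Some point is moved by $V$, and its stabilizer in $Q$ has index at most $n$.

So let $V$ be an elementary abelian $p$-group, and note that $p\le n$. Let $M$ be a Sylow $p$-subgroup of the preimage of $V$ in $G$. By the Frattini argument, $G=N_G(M)N$. Replacing $G$ by $N_G(M)$, and $N$ by $N\cap N_G(M)$, we may assume that $M\trianglelefteq G$. Then $V\cong M/(M\cap N)$ is a chief factor of $G$, and $M\cap N$ is a Sylow $p$-subgroup of $N$. By Proposition \ref{prop:orbit} there is a non-zero $\lambda\in V^*$ with
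\[
|Q:Q_\lambda|=|G:G_\lambda|\le n^{c_2\log n}.
\]

Regard $\lambda$ as a homomorphism on $M$, and apply Theorem \ref{thm:extension} to the triple $(G_\lambda,M,\lambda)$. We obtain an extension of $\lambda$ whose kernel $H$ has index at most $p\,2^{n/3}$ in $G_\lambda$. It contains $M\cap N$, but does not contain $M$.

We claim that $M\not\le HN$. Otherwise $MN=(H\cap MN)N$, and so
\[
|MN:H\cap MN|=|N:H\cap N|.
\]
This index is prime to $p$, since $M\cap N\le H$. But then $H$ contains the normal Sylow $p$-subgroup $M$ of $MN$, a contradiction. Thus $HN/N$ does not contain $V$, and the general bound is proved.

In case (2), a maximal subgroup $Q_0$ not containing $V$ is a complement to $V$. The subgroup $(\ker\lambda)(Q_0\cap Q_\lambda)$ has index $p$ in $Q_\lambda$, and does not contain $V$. Here $\ker\lambda$ is taken in $V$.

In case (3), the group $\overline Q=Q_\lambda/\ker\lambda$ has a central subgroup $\langle z\rangle=V/\ker\lambda$ of order $p$. The transfer from $\overline Q$ into an abelian Sylow $p$-subgroup $P$ sends $z$ to $z^{|\overline Q:P|}\ne1$. So there is a homomorphism from $\overline Q$ onto a cyclic $p$-group which is non-trivial on $z$. A cyclic $p$-group which is a section of $\Sym(n)$ has order at most $n$. The preimage of the kernel therefore has index at most $n$ in $Q_\lambda$, and does not contain $V$.
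\end{proof}

\subsection{Quotients of large degree}

We first recall Neumann's example. Let $m=\lfloor n/4\rfloor\ge1$. The direct product of $m$ dihedral groups of order $8$ embeds in $\Sym(n)$, and it has an extraspecial quotient $Q$ of order $2^{2m+1}$. In any faithful action of $Q$, some point stabilizer $H$ meets $Z(Q)$ trivially. Then $H\times Z(Q)$ is abelian, and so has order at most $2^{m+1}$. Hence
\begin{equation}\label{eq:neumann}
f(n)\ge\mu(Q)\ge2^{m+1}>2^{n/4}.
\end{equation}

The examples for Theorem \ref{T:frattini} come from Reed--Muller codes.

\begin{proposition}\label{prop:example}
For each $\ell\ge3$, the group $\Sym(2^{\ell+1})$ has a section $Q$ with $\Phi(Q)=1$ and $\mu(Q)\ge2^{\lfloor\ell^2/4\rfloor}$.
\end{proposition}
\begin{proof}
Let $F=\F_2^\ell$ and $j=\lfloor\ell/2\rfloor$. Let $P_j$ be the space of functions $F\to\F_2$ given by polynomials of degree at most $j$. Then $P_j\rtimes\GL(F)$ is a subgroup of $C_2\wr\Sym(F)$, and so acts faithfully on $2^{\ell+1}$ points. It has the quotient
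\[
Q=V\rtimes\GL(F),\qquad V=P_j/P_{j-1}\cong\Lambda^j(F^*).
\]
It is well known that this exterior power is faithful and irreducible for $\GL(F)$. So $\GL(F)$ is a core-free maximal subgroup of $Q$, and $\Phi(Q)=1$.

In any faithful action of $Q$, some point stabilizer $H$ does not contain $V$. The annihilator of $V\cap H$ in $V^*$ is non-zero, has order $|V:V\cap H|$, and is invariant under $HV$. The union of its images under $Q$ has size at most
\[
|V:V\cap H|\,|Q:HV|=|Q:H|.
\]
It is therefore enough to show that every non-zero $v\in V^*\cong\Lambda^jF$ has at least $2^{j(\ell-j)}$ images under $\GL(F)$.

Order a basis $e_1,\dots,e_\ell$ of $F$ so that $e_1\wedge\dots\wedge e_j$ has coefficient $1$ in $v$. Given scalars $a_{ih}$ for $i\le j<h$, consider the linear map which sends $e_i$ to $e_i+\sum_{h>j}a_{ih}e_h$ for $i\le j$, and fixes the other basis vectors. Applied to $v$, it adds $a_{ih}$ to the coefficient of the basis element obtained from $e_1\wedge\dots\wedge e_j$ by replacing $e_i$ with $e_h$. So these $2^{j(\ell-j)}$ maps give distinct images of $v$.
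\end{proof}

\subsection{Proofs of the main theorems}

A section $Q$ of $\Sym(n)$ satisfies $\log|Q|\le n^2$. So Lemma \ref{lem:cores} and Proposition \ref{prop:avoid} give
\[
\mu(Q)\le n^{3+c_2\log n}\,2^{n/3}.
\]
Together with (\ref{eq:neumann}), this proves Theorem \ref{T:general}.

Under the hypothesis of Theorem \ref{T:frattini}, a minimal normal subgroup contained in $\Phi(Q)$ satisfies condition (3) of Proposition \ref{prop:avoid}, and any other satisfies condition (2). The factor $2^{n/3}$ may therefore be omitted. The lower bound in Theorem \ref{T:frattini} follows from Proposition \ref{prop:example}, with $\ell=\lfloor\log n\rfloor-1$.

It remains open whether $f(n)=2^{n/4+o(n)}$. When the orbits of $M$ have length at most $2$, as in Neumann's example, Theorem \ref{thm:extension} gives the exponent $\kappa/2=0.265\ldots$. To reach $1/4$ one would have to do more than count all the leaders in a coset. Indeed, the binary vectors of length $k$ having odd weight on each of $k/3$ disjoint triples form a coset with $3^{k/3}>2^{k/2}$ leaders.

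\begin{thebibliography}{99}

\bibitem{BSS} J.~R. Britnell, N. Saunders and T. Skyner, \emph{On exceptional groups of order $p^5$}, arXiv:1408.1649.

\bibitem{CY} T.-W. Chao and H.-H.~H. Yu, \emph{When entropy meets Tur\'an: new proofs and hypergraph Tur\'an results}, arXiv:2412.08075.

\bibitem{Cossey} J. Cossey, \emph{Quotients of permutation groups}, Bull. Austral. Math. Soc. \textbf{57} (1998), 493--495.

\bibitem{EP} D. Easdown and C.~E. Praeger, \emph{On minimal faithful permutation representations of finite groups}, Bull. Austral. Math. Soc. \textbf{38} (1988), 207--220.

\bibitem{Holt} D.~F. Holt, \emph{Quotients of permutation groups by nonabelian minimal normal subgroups}, arXiv:2405.19940.

\bibitem{HW} D.~F. Holt and J. Walton, \emph{Representing the quotient groups of a finite permutation group}, J. Algebra \textbf{248} (2002), 307--333.

\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, London Math. Soc. Lecture Note Ser. 129, Cambridge University Press, 1990.

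\bibitem{KP} L.~G. Kov\'acs and C.~E. Praeger, \emph{On minimal faithful permutation representations of finite groups}, Bull. Austral. Math. Soc. \textbf{62} (2000), 311--317.

\bibitem{LS} V. Landazuri and G.~M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.

\bibitem{Neumann} P.~M. Neumann, \emph{Some algorithms for computing with finite permutation groups}, in Proceedings of Groups--St Andrews 1985, London Math. Soc. Lecture Note Ser. 121, Cambridge University Press, 1986, 59--92.

\bibitem{Rad} J. Radhakrishnan, \emph{An entropy proof of Bregman's theorem}, J. Combin. Theory Ser. A \textbf{77} (1997), 161--164.

\end{thebibliography}

\end{document}
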